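\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rect}{\operatorname{Rect}}

\begin{document}

\title{\textbf{Birational rowmotion on a rectangle:\\ three subtractions and a count}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grinberg and Roby proved that birational rowmotion on the product of a
$p$-element chain and a $q$-element chain has order $p+q$ and obeys an
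antipodal reciprocity law. We give a short proof of both results over an
arbitrary field. Each label is read as a ratio of two coefficients in a linear
relation among vectors that repeat, up to a scalar, with period $p+q$. The
rowmotion equation comes from subtracting three such relations from one
another, and reciprocity comes from exchanging the two sides of a relation. A
count of generators shows that the labelling so obtained is generic. No
determinantal identities or lattice paths are needed.
\end{abstract}

\section*{Introduction}

Rowmotion is a permutation of the order ideals of a finite poset. On the
rectangle $[p]\times[q]$ it has order $p+q$ \cite{BS,FdF}. Einstein and Propp
\cite{EP} lifted it to a birational map $R$ on labellings of the poset by
elements of a field. Such a map need not have finite order. The main theorem of
Grinberg and Roby \cite{GR} says that on the rectangle the order is still
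$p+q$, and that suitable iterates of $R$ turn each label into the reciprocal of
the antipodal one, up to a constant factor.

The recent survey \cite[\S5]{GR26} lists four proofs.
\begin{itemize}
\item The original proof \cite{GR} writes the labels as ratios of minors of a
$p\times(p+q)$-matrix. It checks the rowmotion equation by a Pl\"ucker
relation, with separate cases at the extreme elements. Its longest step is a
triangular elimination showing that almost every labelling has this form.
\item Musiker and Roby \cite{MR} prove a formula for the iterates of $R$ in
terms of nonintersecting lattice paths.
\item Johnson and Liu \cite{JL} simplify that formula and derive it from the
octahedron recurrence and the Lindstr\"om--Gessel--Viennot lemma.
\item Grinberg and Roby \cite{GRnc} give the most elementary of the four, valid
also over noncommutative rings. They expand labels as sums over paths, prove a
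conversion lemma between two kinds of path sums, deduce reciprocity on the
lower boundary, and extend it from there to the whole rectangle.
\end{itemize}
There is also a closely related theorem of Frieden \cite[Theorem 5.4]{Fr}, who
identifies birational promotion with a twisted cyclic shift on the
Grassmannian.

We keep the labellings of \cite{GR}, but replace both of the substantial
arguments about them. First, we work with linear relations instead of minors.
The six labels in one rowmotion equation then belong to three relations and
their three differences, and a single computation covers every element of the
rectangle. Second, we never solve for the matrix in terms of the labels. The
labels along one edge of the rectangle are the coefficients of a recurrence for
the columns of the matrix, so one labelling generates the field of matrix
entries. Comparing transcendence degrees does the rest. The proof thus has no
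path sums, no conversion lemma and no propagation from the boundary, and the
one result it quotes is that the transcendence degree is well-defined.

We prove the two rectangle theorems of \cite{GR} in full, with arbitrary labels
at the top and bottom and with the exact order. Our count uses commutativity,
so we do not recover the noncommutative extension in \cite{GRnc}. The other
posets studied in \cite{GR} are not treated here.

\subsection*{Leitfaden}

Sections \ref{sec.row} and \ref{sec.statements} contain the definitions and the
two theorems. Section \ref{sec.param} constructs the labellings and states
three propositions about them. The first is immediate, and the other two are
proved in Sections \ref{sec.subtract} and \ref{sec.count}. Section
\ref{sec.finish} combines them.

\subsection*{Acknowledgments}

The parametrization is due to Grinberg and Roby \cite[\S13]{GR}, who adapted it
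from Volkov's proof of Zamolodchikov periodicity in type $AA$ \cite{Vo}. A free
scalar in the cyclic shift appears in \cite{Fr}. Volkov \cite[\S3]{Vo} already
observes that the numbers of parameters agree, and he recovers his points from
boundary values. He uses the count only as motivation, and proves separately
that the boundary values determine a solution; in Section \ref{sec.count} the
count itself finishes the proof. The link between Grassmannians and recurrences
with (anti)periodic solutions is developed in \cite{MOST}. Ratios of
coefficients in a linear relation are essentially the quasi-Pl\"ucker
coordinates of \cite{GeRe}, and deriving lattice equations from three-term
linear dependences is a known technique for integrable systems \cite{KS,Do}. We
claim as new only the proof assembled from these ideas.

\section{Birational rowmotion}\label{sec.row}

In this section we recall the map $R$ and a way to recognize its values.

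\begin{definition}
Let $P$ be a finite poset and $\K$ a field. Let $\widehat{P}$ be $P$ with a new
least element $0$ and a new greatest element $1$. We write $u\lessdot v$, or
$v\gtrdot u$, when $v$ covers $u$ in $\widehat{P}$.

\textbf{(a)} A \emph{$\K$-labelling} of $P$ is a map $f:\widehat{P}\to\K$.

\textbf{(b)} For $v\in P$, the \emph{toggle} $T_v$ replaces the label $f(v)$ by
\[
\frac{1}{f(v)}\cdot\frac{\sum_{u\lessdot v}f(u)}{\sum_{u\gtrdot v}1/f(u)}
\]
and keeps all other labels.

\textbf{(c)} \emph{Birational rowmotion} is
$R=T_{v_1}\circ\cdots\circ T_{v_m}$, where $(v_1,\ldots,v_m)$ is a linear
extension of $P$. Thus the elements are toggled from top to bottom. (The choice
of extension does not matter, and everything below holds for each choice.) We
say that $Rf$ is \emph{defined} if no division by zero occurs.
\end{definition}

\begin{lemma}\label{lem.implicit}
Let $f$ and $g$ be labellings with nonzero labels that agree at $0$ and $1$.
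Suppose that
\begin{equation}\label{eq.row}
f(v)\,g(v)\sum_{u\gtrdot v}\frac{1}{g(u)}=\sum_{u\lessdot v}f(u)\neq0
\qquad\text{for all }v\in P.
\end{equation}
Then $Rf$ is defined and equals $g$.
\end{lemma}

\begin{proof}
By induction, when $v$ is about to be toggled, the elements above $v$ carry
their labels from $g$, while $v$ and the elements below it carry their labels
from $f$. By \eqref{eq.row}, the toggle is defined and produces $g(v)$.
\end{proof}

\begin{convention}\label{conv.generic}
A labelling with values in an extension field of $\K$ is \emph{generic} if its
$|P|+2$ labels are algebraically independent over $\K$. Applying $R^{\ell}$ to a
generic labelling computes the rational map $R^{\ell}$. Hence an identity
between the labels of iterates needs to be checked on only one generic
labelling. It then holds for each $\K$-labelling whose iterates in question are
defined, by evaluating the computation step by step. The \emph{order} of $R$ is
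the least $\ell\geq1$ such that $R^{\ell}$ fixes a generic labelling.
\end{convention}

\section{The rectangle: the two theorems}\label{sec.statements}

From now on, fix a field $\K$ and positive integers $p$ and $q$, and put
$n=p+q$. Our poset is $\Rect(p,q)=\{1,\ldots,p\}\times\{1,\ldots,q\}$ with the
componentwise order. The following are Theorems 11.5 and 11.7 of \cite{GR}.

\begin{theorem}[Periodicity]\label{thm.order}
Birational rowmotion on $\Rect(p,q)$ has order $p+q$.
\end{theorem}

\begin{theorem}[Reciprocity]\label{thm.recip}
Let $(i,k)\in\Rect(p,q)$, and let $f$ be a $\K$-labelling of $\Rect(p,q)$ for
which $R^{i+k-1}f$ is defined. Then
\[
\bigl(R^{i+k-1}f\bigr)(i,k)\cdot f(p+1-i,\,q+1-k)=f(0)\,f(1).
\]
\end{theorem}

\section{The parametrization by linear relations: statements}\label{sec.param}

We now construct a sequence of labellings $g_r$, for $r\in\Z$, which will turn
out to be the orbit of a generic labelling.

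\begin{definition}
Let $\LL$ be the field of rational functions over $\K$ in the $pq+2$
indeterminates $a$, $b$ and $t_{j,m}$, where $1\leq j\leq p$ and
$1\leq m\leq q$. Let $A_1,\ldots,A_p$ be the standard basis of $\LL^p$, and let
$A_{p+m}=(t_{1,m},\ldots,t_{p,m})$ for $1\leq m\leq q$. Define $A_j$ for all
$j\in\Z$ by
\[
A_{j+n}=\lambda A_j,\qquad\text{where }\lambda=(-1)^{p-1}\,b/a .
\]
\end{definition}

Any $p$ of the vectors $A_1,\ldots,A_n$ form a basis. Indeed, the $t_{j,m}$ can
be specialized so that these vectors become the standard basis in some order,
so their determinant is a nonzero polynomial. Therefore
\begin{equation}\label{eq.basis}
\text{any $p$ vectors $A_j$ with indices distinct modulo $n$ form a basis of
$\LL^p$.}
\end{equation}

\begin{definition}
Let $r,i,k$ be integers with $0\leq i\leq p+1$. Put $s=r+i+k-1$ and
$e=r+p+k-1$. A \emph{relation of type} $(r;i,k)$ is a choice of coefficients in
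$\LL$, not all zero, such that
\begin{equation}\label{eq.rel}
\alpha_rA_r+\cdots+\alpha_{r+i-1}A_{r+i-1}=\beta_sA_s+\cdots+\beta_eA_e .
\end{equation}
There are $i$ terms on the left and $p+1-i$ on the right. We keep the two sides
apart, even if an index occurs on both. The \emph{heads} of the relation are
$\alpha_r$ and $\beta_s$; an empty side has head $0$.
\end{definition}

\begin{lemma}\label{lem.unique}
In each of the following cases there is, up to a scalar factor, exactly one
relation of type $(r;i,k)$.

\textbf{(a)} $1\leq k\leq q$ and $0\leq i\leq p+1$. All its $p+1$ coefficients
are nonzero.

\textbf{(b)} $k=0$ and $1\leq i\leq p$. The relation is $A_s=A_s$.

\textbf{(c)} $k=q+1$ and $1\leq i\leq p$. The relation is
$\lambda A_r=A_{r+n}$.
\end{lemma}

\begin{proof}
The $p+1$ indices in \eqref{eq.rel} are distinct modulo $n$, except that
$s=r+i-1$ in case \textbf{(b)} and $e=r+n$ in case \textbf{(c)}. By
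\eqref{eq.basis}, the $p+1$ vectors span $\LL^p$, so the solutions of
\eqref{eq.rel} form a line. In case \textbf{(a)}, a zero coefficient would
contradict \eqref{eq.basis}. In the other two cases, the stated equation is a
nonzero solution.
\end{proof}

\begin{definition}
For $r\in\Z$, define an $\LL$-labelling $g_r$ of $\Rect(p,q)$ by $g_r(0)=a$,
$g_r(1)=b$ and
\begin{equation}\label{eq.g}
g_r(i,k)=(-1)^{i-1}a\cdot\frac{\alpha_r}{\beta_s},
\end{equation}
where $\alpha_r,\beta_s$ are the heads of a relation of type $(r;i,k)$. These
labels are nonzero by Lemma \ref{lem.unique} \textbf{(a)}.
\end{definition}

We also apply \eqref{eq.g} to the pairs $(i,k)$ just outside the rectangle that
Lemma \ref{lem.unique} covers, allowing the value $\infty$ with $1/\infty=0$.
For $1\leq i\leq p$ and $1\leq k\leq q$ this gives
\[
g_r(0,k)=0,\quad
g_r(i,0)=\begin{cases}a&i=1,\\0&i>1,\end{cases}\quad
g_r(p+1,k)=\infty,\quad
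g_r(i,q+1)=\begin{cases}b&i=p,\\\infty&i<p.\end{cases}
\]
Hence every $v=(i,k)\in\Rect(p,q)$, on the boundary or not, satisfies
\begin{equation}\label{eq.sums}
\sum_{u\lessdot v}g_r(u)=g_r(i,k-1)+g_r(i-1,k),\qquad
\sum_{u\gtrdot v}\frac1{g_r(u)}=\frac1{g_r(i,k+1)}+\frac1{g_r(i+1,k)} .
\end{equation}

\begin{proposition}\label{prop.sym}
Let $r\in\Z$ and $(i,k)\in\Rect(p,q)$.

\textbf{(a)} We have $g_{r+n}=g_r$.

\textbf{(b)} We have $g_r(i,k)\cdot g_{r+i+k-1}(p+1-i,\,q+1-k)=ab$.
\end{proposition}

\begin{proof}
\textbf{(a)} Adding $n$ to the index of every vector in \eqref{eq.rel}
multiplies both sides by $\lambda$, so the same coefficients work.

\textbf{(b)} Exchange the two sides of \eqref{eq.rel}, and replace each $A_j$
on the new right side by $\lambda^{-1}A_{j+n}$. The new right side begins at
the index $r+n=s+(p+1-i)+(q+1-k)-1$. We obtain a relation of type
$(s;\,p+1-i,\,q+1-k)$ with heads $\beta_s$ and $\alpha_r/\lambda$. The product
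in question is thus $(-1)^{i-1}(-1)^{p-i}a^2\lambda=ab$.
\end{proof}

The next two propositions are proved in the next two sections.

\begin{proposition}\label{prop.shift}
For every $r\in\Z$, the labelling $Rg_{r+1}$ is defined and equals $g_r$.
\end{proposition}

\begin{proposition}\label{prop.generic}
The labelling $g_q$ is generic.
\end{proposition}

\begin{remark}
For $a=b=1$, Cramer's rule turns \eqref{eq.g} into the ratio of minors that
defines $\operatorname{Grasp}_rA$ in \cite[\S13]{GR}. We shall not need this.
\end{remark}

\section{Three subtractions}\label{sec.subtract}

\begin{proof}[Proof of Proposition \ref{prop.shift}]
Fix $v=(i,k)\in\Rect(p,q)$, and put $s=r+i+k-1$ and $e=r+p+k-1$. By Lemma
\ref{lem.implicit}, it suffices to verify \eqref{eq.row} at $v$ for $f=g_{r+1}$
and $g=g_r$.

Take relations $X$, $Y$, $Z$ of types $(r;i,k)$, $(r+1;i,k-1)$ and
$(r+1;i-1,k)$. Their right sides all begin with $A_s$, and by Lemma
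\ref{lem.unique} \textbf{(a)}, \textbf{(b)} we can scale them so that its
coefficient is $1$. Let $x,y,z$ be their left heads. Let $x',y',z'$ be the
coefficients of $A_{s+1}$ on their right sides, read as $0$ where that term is
absent. When we subtract one of these relations from another, the term $A_s$
cancels on the right. This gives the last three rows of the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 & \text{left indices} & \text{right indices} & \text{type} & \text{heads}\\
\hline
X   & [r,\ r+i-1]   & [s,\ e]     & (r;\,i,k)     & x,\ \ 1\\
Y   & [r+1,\ r+i]   & [s,\ e]     & (r+1;\,i,k-1) & y,\ \ 1\\
Z   & [r+1,\ r+i-1] & [s,\ e+1]   & (r+1;\,i-1,k) & z,\ \ 1\\
\hline
X-Y & [r,\ r+i]     & [s+1,\ e]   & (r;\,i+1,k)   & x,\ \ x'-y'\\
X-Z & [r,\ r+i-1]   & [s+1,\ e+1] & (r;\,i,k+1)   & x,\ \ x'-z'\\
Y-Z & [r+1,\ r+i]   & [s+1,\ e+1] & (r+1;\,i,k)   & y-z,\ \ y'-z'
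\end{array}
\]
None of the differences is zero: by Lemma \ref{lem.unique} \textbf{(a)}, both
$x$ and the coefficient of $A_{e+1}$ on the right of $Z$ are nonzero. The same
lemma, applied to $Y-Z$, now gives $y-z\neq0$ and $y'-z'\neq0$.

Put $c=(-1)^{i-1}a$. Reading the table with \eqref{eq.g} and \eqref{eq.sums},
we find
\begin{align*}
g_r(v)&=cx, &
\sum_{u\gtrdot v}\frac1{g_r(u)}&=\frac{x'-z'}{cx}-\frac{x'-y'}{cx}
=\frac{y'-z'}{cx},\\
g_{r+1}(v)&=c\,\frac{y-z}{y'-z'}, &
\sum_{u\lessdot v}g_{r+1}(u)&=cy-cz\neq0 .
\end{align*}
The product of the first three quantities is the fourth. This is
\eqref{eq.row}.
\end{proof}

\begin{example}
Let $p=q=2$ and $\K=\mathbb{Q}$, and specialize to $a=b=1$, $A_3=(-1,2)$ and
$A_4=(-1,1)$. Then $A_0=-A_4$. For $r=0$ and $v=(1,2)$, the six relations are
\begin{align*}
X&:\ A_0=A_2-A_3, & X-Y&:\ A_0-\tfrac12A_1=-\tfrac12A_3,\\
Y&:\ \tfrac12A_1=A_2-\tfrac12A_3, & X-Z&:\ A_0=0A_3-A_4,\\
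Z&:\ 0=A_2-A_3+A_4, & Y-Z&:\ \tfrac12A_1=\tfrac12A_3-A_4 .
\end{align*}
They give $g_0(1,2)=g_1(1,2)=1$, $g_1(1,1)=\frac12$ and $g_0(2,2)=2$, so
\eqref{eq.row} reads $1\cdot1\cdot\frac12=\frac12$. The relations $Z$ and $X-Z$
stand for the missing neighbours $(0,2)$ and $(1,3)$ of $v$.
\end{example}

\section{Dominance by counting}\label{sec.count}

We use one fact about fields \cite[Chapter VIII, \S1]{La}: every generating set
of a field extension contains a transcendence basis, and all transcendence
bases have the same size. In particular, any $pq+2$ elements that generate
$\LL$ over $\K$ are algebraically independent over $\K$.

\begin{proof}[Proof of Proposition \ref{prop.generic}]
Let $\F\subseteq\LL$ be the field generated over $\K$ by the $pq+2$ labels of
$g_q$. It suffices to show that $\F=\LL$. Clearly $a,b\in\F$.

Let $1\leq r\leq q$. By Proposition \ref{prop.shift}, the labels of
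$g_r=R^{q-r}g_q$ lie in $\F$. By \eqref{eq.basis}, we can write
\[
A_r+c_1A_{r+1}+\cdots+c_pA_{r+p}=0\qquad\text{with nonzero }c_i\in\LL .
\]
For $1\leq i\leq p$, moving the terms from $A_{r+i}$ onward to the right gives
a relation of type $(r;i,1)$ with heads $1$ and $-c_i$. Hence
$c_i=(-1)^ia/g_r(i,1)\in\F$. So $A_{r+p}$ is an $\F$-linear combination of
$A_r,\ldots,A_{r+p-1}$.

The vectors $A_1,\ldots,A_p$ lie in $\F^p$. Taking $r=1,\ldots,q$ in turn shows
that $A_{p+1},\ldots,A_{p+q}$ do too. Thus $\F$ contains every $t_{j,m}$, and
$\F=\LL$.
\end{proof}

\section{The rectangle: conclusion of the proofs}\label{sec.finish}

Let $f=g_q$. This labelling is generic by Proposition \ref{prop.generic}, so by
Convention \ref{conv.generic} it is the only one we need to consider.
Proposition \ref{prop.shift} gives $R^{\ell}f=g_{q-\ell}$ for all $\ell\geq0$.

\begin{proof}[Proof of Theorem \ref{thm.recip}]
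Apply Proposition \ref{prop.sym} \textbf{(b)} with $r=q-(i+k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.order}]
Proposition \ref{prop.sym} \textbf{(a)} gives $R^nf=g_{q-n}=f$. Suppose that
$R^{\ell}f=f$ for some $1\leq\ell\leq n-1$, and choose $(i,k)\in\Rect(p,q)$
with $i+k-1=\ell$. Reciprocity then gives
\[
f(i,k)\,f(p+1-i,\,q+1-k)=f(0)\,f(1),
\]
which contradicts the algebraic independence of the labels of $f$. So the order
is exactly $n=p+q$.
\end{proof}

\end{document}
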